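\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\PL}{PL}

\title{A short proof that aperiodic words\\ have unbounded palindromic length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frid, Puzynina, and Zamboni conjectured that an infinite word is ultimately periodic whenever all its factors are products of a bounded number of palindromes. Rukavicka proved this by means of nested periodic structures. We give a short elementary proof, which uses the hypothesis only for prefixes and needs no analysis of runs.
\end{abstract}

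\section{Introduction}

A \emph{palindrome} is a finite word that coincides with its reverse. The \emph{palindromic length} \(\PL(u)\) is the least number of pieces in a factorization of the word \(u\) into palindromes. For instance, \(abaab=a\cdot baab\) has palindromic length \(2\). An infinite word is \emph{ultimately periodic} if it has the form \(uvvv\cdots\) with \(v\) nonempty, and \emph{aperiodic} otherwise. The following conjecture is due to Frid, Puzynina, and Zamboni \cite{FPZ}.

\begin{conjecture}\label{conj}
An infinite word whose factors have bounded palindromic length is ultimately periodic.
\end{conjecture}

The paper \cite{FPZ} settles the case of words that avoid some power, and more generally of words in which every position lies in boundedly many runs of large exponent. Frid \cite{Frid} settled the Sturmian case, and Saarela \cite{Saarela} showed that a bound for prefixes implies a bound for all factors. Rukavicka \cite{Ruk} proved the conjecture in full, and we know of no other proof. The main difficulty is that a periodic stretch contains many palindromes with a common starting point. In \cite{Ruk} it is overcome by covering the ends of palindromic factorizations with recursively defined nested periodic structures, and by following these structures through the runs of the word.

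In this article we give a proof that avoids this machinery. Here is an outline. Suppose that all prefixes of an aperiodic word \(x\) have palindromic length at most \(k\). We cut \(x\) greedily into blocks, each of which contains the first occurrence, up to reversal, of some factor. Within the first \(N\) blocks we make two observations.

\begin{itemize}
\item Some position is the start of about \(N^{1/k}\) palindromes, each more than twice as long as the previous one. They yield words \(w_0,\dots,w_{k+1}\) without short periods, each containing exponentially many (in \(N^{1/k}\)) copies of its predecessor; see Section \ref{sec:blocks}.
\item Measure a factor by the number of disjoint copies of \(w_j\) in it. Consider a prefix that ends inside a given copy of \(w_{j+1}\) and is a product of \(k\) palindromes, each containing either \(w_{j+1}\) or no \(w_j\), up to reversal. Then the measure of the remaining part of that copy has only polynomially many possible values; see Section \ref{sec:bridges}.
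\end{itemize}
So we can choose a prefix that requires, for every \(j\in\{0,\dots,k\}\), a palindrome containing \(w_j\) but not \(w_{j+1}\). This makes \(k+1\) palindromes, a contradiction. Periodic stretches need no separate treatment: a palindrome without \(w_j\) has measure zero however long it is, and a palindrome with \(w_{j+1}\) enters the count only through its two ends.

Several ingredients have earlier sources. The plan of playing a polynomial bound against the exponentially many occurrences inside nested palindromic prefixes comes from \cite{Ruk}. Counting factorizations by the intervals in which their cuts fall, and trimming palindromes to a common start, go back to \cite{FPZ}. Our blocks are a variant of the Lempel--Ziv factorization \cite{LZ}, a reversed form of which was applied to palindromes by Kolpakov and Kucherov \cite{KK}. Their boundaries serve as a string attractor in the sense of Kempa and Prezza \cite{KP}. Almost additive counting functions were applied to products of palindromes in free groups by Bardakov, Shpilrain, and Tolstykh \cite{BST}.

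\section{Preliminaries}

All words are over a finite alphabet. The letters of a word \(u\) are \(u[0],u[1],\dots\), and the reverse of a finite word \(u\) is \(u^R\). Given integers \(a\leq b\), let \([a,b)=\{a,\dots,b-1\}\) and \(u[a,b)=u[a]\cdots u[b-1]\). The interval \([a,b)\) \emph{crosses} \(n\) if \(a<n<b\). We regard the empty word \(\epsilon\) as a palindrome, so \(\PL(u)\leq k\) means that \(u\) is a product of exactly \(k\) palindromes.

Given a nonempty word \(v\), a \emph{copy} of \(v\) in \(u\) is an interval \([a,b)\) such that \(u[a,b)\in\{v,v^R\}\). Let \(\nu_v(u)\) be the largest number of pairwise disjoint copies of \(v\) in \(u\). Then \(\nu_v(u^R)=\nu_v(u)\). Among pairwise disjoint copies, at most one crosses a given point. Hence, for all finite words \(u_1,\dots,u_s\),
\begin{equation}\label{eq:additive}
0\leq \nu_v(u_1\cdots u_s)-\sum_{i=1}^s\nu_v(u_i)\leq s-1.
\end{equation}

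An integer \(\xi\geq1\) is a \emph{period} of \(u\) if \(u[i]=u[i+\xi]\) whenever both letters exist. In particular, every positive \(\xi\geq|u|\) is a period. As in \cite{Ruk}, a nonempty word \(w\) is called \emph{non-periodic} if it has no period \(\xi\leq|w|/2\). We need two elementary facts about such words.

\begin{lemma}\label{lem:cross}
If \(w\) is non-periodic, then in any word at most four copies of \(w\) cross a given point.
\end{lemma}
\begin{proof}
Among five copies crossing \(n\), three carry the same word, \(w\) or \(w^R\). They start strictly between \(n-|w|\) and \(n\), so two of them start less than \(|w|/2\) apart. This distance is a period of \(w\), a contradiction.
\end{proof}

\begin{lemma}\label{lem:shortest}
Let \(\ell\geq1\) and let \(u\) be a word with no period \(\leq\ell\). The shortest prefix \(w\) of \(u\) with no period \(\leq\ell\) is non-periodic, and \(|w|>\ell\).
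\end{lemma}
\begin{proof}
We have \(|w|>\ell\), since \(\ell\) is not a period of \(w\). Let \(i=|w|-1\). By minimality, \(w[0,i)\) has a period \(\xi\leq\ell\). Suppose that \(w\) has a period \(\eta\leq|w|/2\). Then \(\xi\leq\ell<\eta\), so \(\xi+\eta\leq i\) and
\[w[i]=w[i-\eta]=w[i-\eta-\xi]=w[i-\xi].\]
Thus \(\xi\) is a period of \(w\), a contradiction.
\end{proof}

\section{Known results}

We use one classical theorem and one standard remark.

\begin{theorem}[Morse and Hedlund \cite{MH}]\label{thm:MH}
An aperiodic infinite word has at least \(n+1\) distinct factors of each length \(n\).
\end{theorem}

\begin{lemma}[see \cite{FPZ}]\label{lem:border}
If a palindrome \(p\) is a proper prefix of a palindrome \(p'\), then \(p\) is also a suffix of \(p'\), and so \(|p'|-|p|\) is a period of \(p'\).
\end{lemma}

\section{Blocks and nested palindromes}\label{sec:blocks}

From now on we suppose, aiming at a contradiction, that \(x\) is an aperiodic infinite word and that \(k\geq1\) is an integer such that
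\begin{equation}\label{eq:hyp}
\PL(x[0,n))\leq k\quad\mbox{for all }n.
\end{equation}

Call a nonempty interval \([a,b)\) \emph{new} if it is the leftmost copy of \(x[a,b)\) in \(x\). For every \(q\geq0\), some new interval starts at or after \(q\). Indeed, by Theorem \ref{thm:MH} there are more than \(2q\) factors of length \(2q+1\), and at most \(2q\) of them have a copy starting before \(q\). So the following definition makes sense.

\begin{definition}\label{def:blocks}
Let \(q_0=0\), and let \(q_{i+1}\) be the least integer such that \([q_i,q_{i+1})\) contains a new interval. We call \(B_i=[q_i,q_{i+1})\) a \emph{block}.
\end{definition}

We first find many palindromes that start at a common position and have rapidly growing periods.

\begin{proposition}\label{prop:pal}
Let \(h\geq1\) and \(N=(3h)^k\). There are nonempty palindromic factors \(p_1,\dots,p_h\) of \(x[0,q_N)\) such that, for every \(t<h\), the word \(p_t\) is a proper prefix of \(p_{t+1}\) and \(p_{t+1}\) has no period \(\leq|p_t|\).
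\end{proposition}
\begin{proof}
Consider the directed graph on \(\{0,\dots,N-1\}\) with an edge \(i\to j\) whenever \(x[a,b)\) is a palindrome for some \(a\in B_i\) and \(b\in B_j\) with \(a\leq b\). Applying (\ref{eq:hyp}) to \(x[0,q_j)\), we see that every vertex \(j\) is the end of a walk of length \(k\) from \(0\). Hence some vertex \(i\) has at least \(N^{1/k}=3h\) out-neighbours, all of them \(\geq i\). Taking every third one, we obtain out-neighbours \(j_1,\dots,j_h\) with
\[j_1\geq i+2\quad\mbox{and}\quad j_{t+1}\geq j_t+3.\]

Let \(q=q_{i+1}\). Fix \(t\), put \(j=j_t\), and take a palindrome \(x[a,b)\) with \(a\in B_i\) and \(b\in B_j\). Its centre \(c=(a+b)/2\) satisfies \(c>q_{j-1}\). Otherwise \(B_{j-1}\) would lie in the right half of the palindrome, and the mirror image of a new interval in \(B_{j-1}\) would be an earlier copy. Thus \(a<q\leq q_{j-1}<c\). Deleting \(q-a\) letters from both ends leaves a nonempty palindrome \(p_t=x[q,e_t)\) with \(c<e_t<b\). In particular,
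\[q_{j_t-1}<e_t<q_{j_t+1}\leq q_N.\]

For \(t<h\), these inequalities show that \([e_t,e_{t+1})\) contains the block \(B_{j_t+1}\), and hence a new interval. If \(p_{t+1}\) had a period \(\xi\leq|p_t|=e_t-q\), then shifting this interval by \(\xi\) to the left would give an earlier copy. So there is no such period.
\end{proof}

From these palindromes we extract the words used in the rest of the proof.

\begin{corollary}\label{cor:tower}
Let \(m\geq1\) and \(N=(3(k+2)(m+1))^k\). There are non-periodic factors \(w_0,\dots,w_{k+1}\) of \(x[0,q_N)\) such that, for every \(j\leq k\), the word \(w_{j+1}\) contains \(2^m\) pairwise disjoint copies of \(w_j\).
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:pal} with \(h=(k+2)(m+1)\). By Lemma \ref{lem:border} we have \(|p_{t+1}|-|p_t|>|p_t|\), so \(p_{t+1}\) contains two disjoint copies of \(p_t\).

Given \(j\in\{0,\dots,k+1\}\), put \(t=j(m+1)+1<h\), and let \(w_j\) be the shortest prefix of \(p_{t+1}\) with no period \(\leq|p_t|\). By Lemma \ref{lem:shortest}, \(w_j\) is non-periodic and begins with \(p_t\). For \(j\leq k\), the word \(w_{j+1}\) therefore begins with \(p_{t+m+1}\). This contains \(2^m\) disjoint copies of \(p_{t+1}\), and each of them contains a copy of \(w_j\).
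\end{proof}

\section{Bridges}\label{sec:bridges}

Let \(K=4k+6\). In this section we fix an integer \(N\geq1\), a non-periodic word \(w\), and a nonempty word \(v\), and we write \(\nu=\nu_v\).

\begin{definition}
A \emph{bridge} is a factor of \(x[0,q_N)\) that contains at most \(K\) copies of \(w\), ends with a copy of \(w\), and either begins with a copy of \(w\) or is a prefix of \(x\).
\end{definition}

The next lemma shows that there are few bridges.

\begin{lemma}\label{lem:bridges}
Up to reversal, there are at most \(K(K+5)N\) bridges.
\end{lemma}
\begin{proof}
A bridge is determined up to reversal by its leftmost copy \([a,b)\) in \(x\), which is new. This interval ends with a copy of \(w\), and either \(a=0\) or it begins with a copy of \(w\).

Suppose that \(a>0\). We have \(a\in B_i\) for some \(i<N\), and \(b\geq q_{i+1}\) by Definition \ref{def:blocks}. Every copy of \(w\) starting in \([a,q_{i+1})\) lies in \([a,b)\) or crosses \(b\). By Lemma \ref{lem:cross} there are at most \(K+4\) such copies, so \(a\) is one of the last \(K+4\) points of \(B_i\) at which a copy of \(w\) starts.

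Including \(a=0\), this leaves at most \((K+4)N+1\leq(K+5)N\) choices for \(a\). Given \(a\), the point \(b\) is the end of one of the first \(K\) copies of \(w\) starting at or after \(a\).
\end{proof}

We say that a word has \emph{type} \((v,w)\) if it contains a copy of \(v\) and no copy of \(w\). A position \(n\) \emph{avoids} \((v,w)\) if \(x[0,n)\) is a product of \(k\) palindromes none of which has type \((v,w)\). The key step is that such positions are rare inside a copy of \(w\).

\begin{proposition}\label{prop:values}
Let \([d,e)\subseteq[0,q_N)\) be a copy of \(w\) in \(x\). As \(n\) ranges over the positions of \([d,e)\) that avoid \((v,w)\), the number \(\nu(x[n,e))\) takes at most \((K^3N)^{k+1}\) values.
\end{proposition}
\begin{proof}
Let
\[E=\{0\}\cup\{\nu(C)-\delta\mid C\mbox{ is a bridge and }\delta\in\{0,\dots,k+1\}\}.\]
By Lemma \ref{lem:bridges}, \(|E|\leq1+(k+2)K(K+5)N\leq K^3N\).

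Let \(n\in[d,e)\) avoid \((v,w)\), and take a factorization witnessing this. Write it as
\[x[0,n)=s_0P_1s_1P_2\cdots P_rs_r,\qquad 0\leq r\leq k,\]
where \(P_1,\dots,P_r\) are those of its palindromes that contain a copy of \(w\). Each \(s_i\) is then a product of at most \(k\) palindromes that contain no copy of \(w\), and hence no copy of \(v\).

For \(1\leq i\leq r\), let \(A_i\) be the shortest prefix of \(P_i\) that contains a copy of \(w\). Since \(P_i\) is a palindrome, it ends with \(A_i^R\). Put \(A_0=\epsilon\) and \(A_{r+1}=x[n,e)\). Then the words
\[C_i=A_i^R\,s_i\,A_{i+1},\qquad 0\leq i\leq r,\]
are factors of \(x[0,e)\). We check that they are bridges.
\begin{itemize}
\item The word \(C_0\) is a prefix of \(x\). For \(i\geq1\), the word \(A_i^R\), and so \(C_i\), begins with a copy of \(w\).
\item For \(i<r\), the word \(A_{i+1}\), and so \(C_i\), ends with a copy of \(w\). The word \(C_r\) does too, being a suffix of \(x[0,e)\) of length at least \(|w|\).
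\item The word \(C_i\) consists of at most \(k+2\) pieces: \(A_i^R\), the palindromes of \(s_i\), and \(A_{i+1}\). The two outer pieces contain at most one copy of \(w\) each (note that \(|A_{r+1}|\leq|w|\)), and the others contain none. By Lemma \ref{lem:cross}, \(C_i\) contains at most \(2+4(k+1)=K\) copies of \(w\).
\end{itemize}

Now apply (\ref{eq:additive}) to the same pieces. The palindromes of \(s_i\) contribute zero, so \(0\leq\nu(C_i)-\nu(A_i)-\nu(A_{i+1})\leq k+1\). Therefore
\[\varepsilon_i:=\nu(A_i)+\nu(A_{i+1})\in E\qquad\mbox{for }0\leq i\leq r.\]
Since \(\nu(A_0)=0\), we obtain
\[\nu(x[n,e))=\nu(A_{r+1})=\varepsilon_r-\varepsilon_{r-1}+\dots+(-1)^r\varepsilon_0.\]
As \(0\in E\), this is an alternating sum of exactly \(k+1\) elements of \(E\). There are at most \(|E|^{k+1}\) such sums.
\end{proof}

It follows that if \(w\) contains enough copies of \(v\), then one of them is free of such positions.

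\begin{corollary}\label{cor:step}
Suppose that \(\nu(w)>2(K^3N)^{k+1}\). Then every copy \([d,e)\subseteq[0,q_N)\) of \(w\) in \(x\) contains a copy of \(v\) in which no position avoids \((v,w)\).
\end{corollary}
\begin{proof}
Let \(M=\nu(w)\), and let \(J_1,\dots,J_M\) be disjoint copies of \(v\) in \([d,e)\), listed from left to right. Suppose that every \(J_i\) contains a position \(n_i\) that avoids \((v,w)\). For \(i\leq M-2\), the interval \([n_i,e)\) contains the disjoint intervals \(J_{i+1}\) and \([n_{i+2},e)\), so \(\nu(x[n_i,e))>\nu(x[n_{i+2},e))\). The positions \(n_1,n_3,n_5,\dots\) thus give at least \(M/2\) different values, contrary to Proposition \ref{prop:values}.
\end{proof}

\section{Forcing \(k+1\) palindromes}

It remains to apply Corollary \ref{cor:step} to consecutive words from Corollary \ref{cor:tower}.

\begin{theorem}\label{thm:main}
The prefixes of an aperiodic infinite word have unbounded palindromic length.
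\end{theorem}
\begin{proof}
Suppose not, and let \(x\) and \(k\) be as in (\ref{eq:hyp}). The number \(N=(3(k+2)(m+1))^k\) is a polynomial in \(m\), so we can fix \(m\geq1\) such that
\[2^m>2(K^3N)^{k+1}.\]
Let \(w_0,\dots,w_{k+1}\) be given by Corollary \ref{cor:tower}, and let \(I_{k+1}\subseteq[0,q_N)\) be a copy of \(w_{k+1}\) in \(x\). For \(j=k,k-1,\dots,0\) in turn, Corollary \ref{cor:step} with \((v,w)=(w_j,w_{j+1})\) gives a copy \(I_j\subseteq I_{j+1}\) of \(w_j\) in which no position avoids \((w_j,w_{j+1})\).

Take \(n\in I_0\), and write \(x[0,n)\) as a product of \(k\) palindromes. For each \(j\in\{0,\dots,k\}\) we have \(n\in I_j\), so one of these palindromes has type \((w_j,w_{j+1})\). No word has two of these types, because a copy of \(w_{j'}\) with \(j'>j\) contains a copy of \(w_{j+1}\). Hence the product has at least \(k+1\) terms, a contradiction.
\end{proof}

Since prefixes are factors, Theorem \ref{thm:main} gives the result of \cite{Ruk}.

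\begin{corollary}
Conjecture \ref{conj} holds.
\end{corollary}

\end{document}
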